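\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}

\def\eproof{\hfill $\Box$\medskip}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{A Short Proof of Neyman's Bound on the Variation of Martingales of Probabilities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Neyman proved that a martingale $p_0,\ldots,p_k$ of probabilities on a finite or countable set satisfies $E\sum_{t=1}^k\|p_t-p_{t-1}\|_1\leq\sqrt{2kH(p_0)}$, where $H$ is the entropy. Both of his proofs rest on Pinsker's inequality. We give a self-contained proof of a few lines, in which a convex function on $[0,1]$ is compared with its chord. It uses neither Pinsker's inequality nor relative entropy. We also show that the constant $\sqrt2$ cannot be lowered.
\end{abstract}

\section{Introduction}

In a zero-sum repeated game with incomplete information on one side, the successive beliefs $p_0,\ldots,p_k$ of the uninformed player form a martingale. Aumann and Maschler \cite{AM} showed that its variation, $E\sum_{t=1}^k\|p_t-p_{t-1}\|_1$, controls the distance between the value of the $k$-stage game and the limit value. For $d$ states, Mertens and Zamir \cite{MZ} bounded the variation by $\sqrt{k(d-1)}$. Neyman \cite{N} obtained the bound $\sqrt{2kH(p_0)}$, which is at most $\sqrt{2k\log d}$ and applies to countably many states as well.

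Neyman gives two proofs. The first passes to finite algebras, represents the martingale by a state and a sequence of signals, and applies Pinsker's inequality and the chain rule for entropy. The second \cite[Section 4.1]{N}, for which he thanks Kwapie\'n, applies Pinsker's inequality to each coordinate at each stage, and then combines these estimates over stages and over coordinates. Sandomirskiy \cite{S} takes another route, through a representation of the variation due to De Meyer \cite{DM} and a large deviation estimate. His bound is finite for more priors, but it yields the entropy bound only with a larger constant.

The purpose of this note is to prove Neyman's bound, with its constant, directly. We move every point of a sample path a fraction $s$ of the way toward its successor, and record the total loss of entropy. The loss is $0$ at $s=0$, it is at most $H(p_0)$ at $s=1$, and its expectation is never negative. This limits how convex it can be. But its second derivative is at least the squared length of the path divided by $k$.

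Two ideas are borrowed. For a single segment, our estimate of the second derivative is the usual proof that entropy is strongly concave in the $\ell_1$ norm; see Beck and Teboulle \cite{BT}. Combining such an estimate with Jensen's inequality near an endpoint is the way Ricard and Xu \cite[proof of Theorem 1]{RX} obtain their martingale inequality in $L_p$. What we add is to apply these ideas to a whole sample path at once, before taking expectations, so that no one-step martingale inequality is needed.

A separate argument shows that the bound $\sqrt{2k\log d}$ is asymptotically exact when $d\to\infty$ and $\log d=o(k)$.

\section{The results}

Let $X$ be a finite or countable set and let $\Delta(X)$ be the set of probabilities on $X$. We write $\|q\|_1=\sum_x|q(x)|$ and $H(p)=-\sum_xp(x)\log p(x)$. Logarithms are natural, and $0\log0=0$.

A martingale of probabilities starting at $p\in\Delta(X)$ is a sequence $p_0=p,p_1,\ldots,p_k$ of $\Delta(X)$-valued random variables, on an arbitrary probability space, with $E(p_t\mid p_0,\ldots,p_{t-1})=p_{t-1}$. The length of its path is the random variable
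\[L=\sum_{t=1}^k\|p_t-p_{t-1}\|_1,\]
and its variation is $EL$. Following \cite{N}, let $V(k,p)$ be the supremum of $EL$ over all such martingales, and let $V(k,d)$ be the supremum of $V(k,p)$ over all probabilities $p$ on $d$ points.

\begin{theorem}[Neyman]\label{thm:main}
Every $k$-step martingale of probabilities starting at $p$ satisfies $E(L^2)\leq 2kH(p)$. In particular,
\[V(k,p)\leq\sqrt{2kH(p)}\qquad\mbox{and}\qquad V(k,d)\leq\sqrt{2k\log d}\,.\]
\end{theorem}

The displayed bounds are Theorem 1 of \cite{N}. They follow from the first assertion because $(EL)^2\leq E(L^2)$, and $H(p)\leq\log d$ on $d$ points.

Neyman \cite[Section 4.3]{N} asks for the asymptotic behavior of $V(k,d)$ for large $d$. In the range considered next, he shows that the lower limit of $V(k,d)/\sqrt{2k\log d}$ is at least $1/\sqrt{\pi\log2}\approx0.68$.

\begin{theorem}\label{thm:sharp}
If $d\to\infty$ and $(\log d)/k\to0$, then $V(k,d)/\sqrt{2k\log d}\to1$.
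\end{theorem}

\section{Proofs}

{\em Proof of Theorem \ref{thm:main}.}
If $X$ is infinite, restrict all sums over $x$, including those defining $L$ and $H$, to a finite subset of $X$; the full inequality then follows by monotone convergence. For $0\leq s\leq1$ set
\[q_t=(1-s)p_{t-1}+sp_t,\qquad f(s)=\sum_{t=1}^k\bigl(H(p_{t-1})-H(q_t)\bigr).\]
Then
\begin{equation}\label{eq:three}
f(0)=0,\qquad f(1)=H(p)-H(p_k)\leq H(p),\qquad Ef(s)\geq0.
\end{equation}
The last of these is Jensen's inequality, since $H$ is concave and $E(q_t\mid p_{t-1})=p_{t-1}$. On every sample path and for $0<s<1$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:cs}
L^2\leq\Bigl(\sum_{t,x}q_t(x)\Bigr)\Bigl(\sum_{t,x}\frac{(p_t(x)-p_{t-1}(x))^2}{q_t(x)}\Bigr)\leq kf''(s).
\end{equation}
Here the sums run over the pairs with $p_t(x)\neq p_{t-1}(x)$, for which $q_t(x)>0$, and the second sum equals $f''(s)$ because $(u\log u)''=1/u$.

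Thus the continuous function $2kf(s)-s^2L^2$ is convex on $[0,1]$. It lies below its chord, so by (\ref{eq:three}),
\[2kf(s)-s^2L^2\leq s\bigl(2kH(p)-L^2\bigr).\]
Take expectations, use $Ef(s)\geq0$, and divide by $s>0$ to get
\[(1-s)E(L^2)\leq2kH(p).\]
Let $s\to0$.
\eproof

{\em Proof of Theorem \ref{thm:sharp}.}
By Theorem \ref{thm:main}, only a lower bound is needed. We follow the beliefs about the winner of a race between independent random walks.\footnote{The same race gives the standard lower bound for prediction with expert advice \cite[Chapter 3]{CL}. Pairing a martingale with an auxiliary walk to estimate its variation is De Meyer's device \cite{DM}.}

Let $|X|=m$ and $0<b<1$. For $1\leq t\leq n$ and $x\in X$, let $\xi_t(x)$ be independent $\{0,1\}$-valued variables of mean $b$, and put $N(x)=\sum_t\xi_t(x)$. Let $p_n$ be the unit mass at the first maximizer of $N$ in a fixed ordering of $X$, and let $p_t=E(p_n\mid\xi_1,\ldots,\xi_t)$. Since $\xi_t$ is independent of $p_{t-1}$,
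\begin{align*}
E\sum_xp_n(x)(\xi_t(x)-b)&=E\sum_x\bigl(p_t(x)-p_{t-1}(x)\bigr)(\xi_t(x)-b)\\
&\leq\tfrac12E\|p_t-p_{t-1}\|_1.
\end{align*}
For the inequality, note that the coordinates of $p_t-p_{t-1}$ sum to $0$, so $b$ may be replaced by $1/2$ in the second sum. Adding over $t$ gives
\begin{equation}\label{eq:race}
V(n,m)\geq2\bigl(E\max_xN(x)-nb\bigr).
\end{equation}

Take $b=1/2$, fix $m\geq2$, and let $n\to\infty$. By the central limit theorem, $\max_x(2N(x)-n)/\sqrt n$ converges in law to the maximum of $m$ independent standard normal variables. Let $\gamma_m$ be the mean of that maximum. The second moments are at most $m$, so the means converge too, and (\ref{eq:race}) gives $V(n,m)\geq(\gamma_m-o(1))\sqrt n$.

We now use Neyman's product construction. Run $\ell$ independent copies of an $n$-step martingale on $m$ points, one after another, and at each time form the product of their current values. This is a martingale with $\ell n$ steps on $m^\ell$ points. Only one factor moves at each step, and $\|(q-q')\otimes r\|_1=\|q-q'\|_1$ for every probability $r$. Hence $V(\ell n,m^\ell)\geq\ell V(n,m)$.

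Choose $\ell=\lfloor\log d/\log m\rfloor$ and $n=\lfloor k/\ell\rfloor$. Both tend to infinity. As $V$ is nondecreasing in both arguments,
\[V(k,d)\geq\ell V(n,m)\geq(\gamma_m-o(1))\sqrt{k\log d/\log m}\,.\]
The lower limit of $V(k,d)/\sqrt{2k\log d}$ is therefore at least $\gamma_m/\sqrt{2\log m}$ for every $m\geq2$. This ratio tends to $1$ as $m\to\infty$; see \cite[Appendix A]{CL}.
\eproof

\section{Remarks}

\subsection{Comparison with the earlier proofs.}
Write $D(q\|r)=\sum_xq(x)\log(q(x)/r(x))$. The most economical form of Neyman's argument that we know starts from
\[\tfrac12E\|p_t-p_{t-1}\|_1^2\leq E\,D(p_t\|p_{t-1})=EH(p_{t-1})-EH(p_t),\]
sums over $t$, and applies the Cauchy--Schwarz inequality. It too bounds $E(L^2)$. Written out in full, it has three parts:
\begin{enumerate}
\item a proof of Pinsker's inequality $\|q-r\|_1^2\leq2D(q\|r)$;
\item a proof of the displayed identity, which must deal with zero coordinates of $p_{t-1}$ and with the integrability of $p_t(x)\log p_{t-1}(x)$;
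\item the passage from the squared increments to their sum.
\end{enumerate}
In our proof, the single line (\ref{eq:cs}) does the work of the first and third parts. The second is replaced by the concavity of $H$. This is possible because we use a chord, whereas relative entropy measures the distance of $H$ from a tangent, whose slope may be infinite. As a result, only bounded random variables occur before the final monotone limit, and nothing is differentiated under an expectation or at an endpoint.

\subsection{Pinsker's inequality as a consequence.}
The bound $V(k,d)\leq\sqrt{2k\log d}$ itself implies Pinsker's inequality. Let $0<b<a<1$ and $\delta=D((a,1-a)\|(b,1-b))$. In the race above, Stirling's formula gives $P(N(x)\geq an)\geq e^{-n(\delta+o(1))}$. So if $\varepsilon>0$ and $m=\lceil e^{n(\delta+\varepsilon)}\rceil$, then $P(\max_xN(x)\geq an)\to1$. By (\ref{eq:race}),
\[2n(a-b)-o(n)\leq V(n,m)\leq\sqrt{2n\log m}\,.\]
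Dividing by $n$, and letting $n\to\infty$ and then $\varepsilon\to0$, we get $4(a-b)^2\leq2\delta$. This is Pinsker's inequality on two points, to which the general case reduces by merging points \cite[Lemma 11.6.1]{CT}. Any proof of Theorem \ref{thm:main} thus establishes an estimate of that strength. In ours, the estimate is (\ref{eq:cs}).

\end{document}
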